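\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\nto}{\not\to}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Cycle-continuous mappings -- universal intervals and highly connected snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs are quasi-ordered by the existence of cycle-continuous mappings, and Šámal proved that this order contains every countable poset. We prove that every countable poset appears inside every interval of the order, with one trivial exception. In particular, the order is dense on graphs with at least one edge. We also represent every countable poset by cyclically $6$-edge-connected cubic graphs. This answers both of Šámal's concluding questions.
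\end{abstract}

\section{Introduction}

A \emph{cycle} in a graph is a set of edges in which every vertex has even degree. A mapping $f:E(G)\to E(H)$ is \emph{cycle-continuous}, or \emph{cc}, if $f^{-1}(C)$ is a cycle of $G$ whenever $C$ is a cycle of $H$. We write $G\to H$ when such a mapping exists. These mappings carry cycle covers and flows from $H$ back to $G$, which is why Jaeger \cite{Jaeger} and DeVos, Nešetřil and Raspaud \cite{DNR} studied them.

We write $G<H$ if $G\to H$ and $H\nto G$. The \emph{interval} $(G,H)$ consists of the graphs $K$ with $G<K<H$. A poset $(P,\preceq)$ is \emph{represented} by graphs $G_x$, $x\in P$, if $x\preceq y$ holds exactly when $G_x\to G_y$. Answering a question from \cite{DNR} about infinite antichains, Šámal proved the following.

\begin{theorem}[\cite{Samal}]\label{t:samal}
Every countable poset can be represented by graphs.
\end{theorem}

His graphs are snarks glued along $3$-edge-cuts, and all of them map to the Petersen graph $\Pt$. He asked whether either feature is essential.

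\begin{question}[\cite{Samal}]\label{q:int}
Let $G<H$. Must $(G,H)$ be nonempty? Must it contain an infinite antichain, or even every countable poset?
\end{question}

\begin{question}[\cite{Samal}]\label{q:conn}
Do the cyclically $4$-edge-connected, or the cyclically $5$-edge-connected, cubic graphs contain an infinite antichain, or even every countable poset?
\end{question}

At the time, Question~\ref{q:int} was expected to have a negative answer. Jaeger's Petersen coloring conjecture asserted that every bridgeless graph maps to $\Pt$, which says that $(\Pt,K_2)$ is empty. The conjecture was refuted in 2026; see Putman \cite{Putman} and Goedgebeur et al.\ \cite{GJ}, who also give the history. So that one interval is nonempty. Our first result settles all intervals.

\begin{theorem}\label{t:int}
Let $G<H$. Unless $G$ has no edges and all degrees of $H$ are even, every countable poset can be represented by graphs in $(G,H)$.
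\end{theorem}

The excluded interval is empty, since a graph with all degrees even maps to every graph that has an edge. Our second result answers Question~\ref{q:conn}.

\begin{theorem}\label{t:conn}
Every countable poset can be represented by cyclically $6$-edge-connected cubic graphs.
\end{theorem}

Jaeger and Swart \cite{JS} conjectured that cyclically $7$-edge-connected cubic graphs are $3$-edge-colorable. If so, they all map to one another, and the number $6$ is optimal.

Theorem~\ref{t:int} is the analogue of the fractal property of graph homomorphisms, proved by Fiala, Hubička, Long and Nešetřil \cite{FHLN}. For tension-continuous mappings, which are dual to ours, density was proved by Nešetřil and Šámal \cite{NS}. A main tool in those settings is the existence of graphs with large girth and large chromatic number. Its dual is false, because every $4$-edge-connected graph has a nowhere-zero $4$-flow \cite{Jaeger}. We use instead a gadget made from the Petersen graph and from copies of the target graph.

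Two further results are related. Mattiolo \cite{Mattiolo} found an infinite antichain of snarks with circular flow number $5$ for $\Z$-flow-continuous mappings. Ma, Mattiolo, Steffen and Wolf \cite{MMSW} showed that if Jaeger's conjecture fails, then no finite set of connected bridgeless cubic graphs colors all others. Their colorings must send vertices to vertices, so they are more restrictive than cc mappings.

\section{Properties of cycle-continuous mappings}

\subsection{Basics}

Graphs are finite and may have loops and parallel edges. A \emph{circuit} is a connected $2$-regular subgraph. A \emph{cut} is a set $\delta(X)$ of all edges with exactly one end in a vertex set $X$. Loops and bridges count as blocks. We write $G+H$ for the disjoint union, and $K_2^\lambda$ for two vertices joined by $\lambda$ edges.

A \emph{flow} is a mapping from the edges to a vector space over $\Z_2$ that sums to zero on each $\delta(v)$, and hence on each cut. Let $W(H)$ be the quotient of $\Z_2^{E(H)}$ by the space of cuts. We regard the edges of $H$ as elements of $W(H)$.

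\begin{lemma}[\cite{DNR,Samal}]\label{l:flow}
A mapping $f:E(G)\to E(H)$ is cc if and only if it is a flow with values in $W(H)$. Equivalently, for every cut $C$ of $G$, the edges of $H$ with an odd number of preimages in $C$ form a cut.
\end{lemma}

We use the following elementary facts without comment.
\begin{itemize}
\item If $f:G\to H$ is cc and $\pi$ is a flow on $H$, then $\pi\circ f$ is a flow on $G$.
\item A mapping is cc if and only if it is cc on each block. In particular, $G+H\to K$ if and only if $G\to K$ and $H\to K$.
\item A graph obtained from $G$ by contracting edges or identifying vertices maps to $G$. If the image of $f:K\to G$ avoids an edge set $E'$, then $K\to G/E'$.
\item Every graph maps to every graph with a bridge. A cubic graph maps to $K_2^3$ if and only if it is $3$-edge-colorable.
\end{itemize}

A cubic graph is \emph{cyclically $k$-edge-connected} if every cut with fewer than $k$ edges has a side that induces a forest. If a nonempty set $X$ induces a forest in a cubic graph, then
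\begin{equation}\label{e:forest}
|\delta(X)|\ge |X|+2 .
\end{equation}
So for $k\ge4$ the only nonempty cuts with at most three edges are the stars $\delta(v)$. By Lemma~\ref{l:flow}, a mapping from a cubic graph to such a graph is cc if and only if it sends each star onto a star.

We shall need three published results.

\begin{theorem}[\cite{GJ,Putman}]\label{t:J}
There is a bridgeless cubic graph $J$ with $J\nto\Pt$.
\end{theorem}

\begin{theorem}[Nedela and Škoviera \cite{NeSk}]\label{t:NeSk}
A connected vertex-transitive simple cubic graph of girth $g$ is cyclically $g$-edge-connected.
\end{theorem}

\begin{theorem}[Kochol; see \cite{LMMS}]\label{t:res}
For every $r$ there is a cyclically $6$-edge-connected cubic graph that cannot be made $3$-edge-colorable by deleting fewer than $r$ vertices.
\end{theorem}

\subsection{Rigid blocks}

A block $B$ of a graph $U$ is \emph{rigid in $U$} if every cc mapping $B\to U$ is a bijection onto $E(B)$. We call a cc bijection $E(B)\to E(B)$ an \emph{automorphism} of $B$. Its inverse is one of its powers, so it permutes the cuts of $B$. The next lemma is a relative version of taking a core.

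\begin{lemma}\label{l:core}
If $L\nto O$, there is a graph $L'$ with at least one edge such that $L'\to L$, $L\to L'+O$, and every block of $L'$ is rigid in $L'+O$.
\end{lemma}

\begin{proof}
Choose $L'$ with the fewest edges subject to $L'\to L$ and $L\to L'+O$. It has an edge because $L\nto O$. If a block $B$ is not rigid, some mapping $B\to L'+O$ misses an edge $e$ of $B$. Extending it by the identity on the other blocks gives $L'\to L'/e+O$. Then $L'/e$ contradicts the choice of $L'$.
\end{proof}

\subsection{Properties of networks}

A \emph{network} is a connected graph $T$ with two distinct \emph{terminals} $s,t$. Let $T^\circ$ be obtained by identifying $s$ and $t$. The \emph{value} of a flow on $T^\circ$ is its sum over $\delta_T(s)$, which equals its sum over $\delta_T(t)$. The value is zero exactly when the flow is also a flow on $T$. For a graph $U$, let $\Val_U(T)\subseteq W(U)$ be the set of values of cc mappings $T^\circ\to U$. Thus $0\in\Val_U(T)$ if and only if $T\to U$.

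Let $T\cdot T'$ denote the series composition of two networks, and $T^n$ the parallel composition of $n$ copies of $T$. Let $\Gamma[T]$ be obtained from a graph $\Gamma$ by replacing each edge with a copy of $T$. A flow on $\Gamma[T]$ restricts to a flow on each copy of $T^\circ$, and the values of these restrictions form a flow on $\Gamma$.

If a network $N$ satisfies $N\nto U$, it forces a nonzero value. This is the idea behind Kochol's proper superedges \cite{Kochol}. The following lemma shows that a suitable $N$ cannot be recovered from graphs built out of it.

\begin{lemma}\label{l:N}
Suppose that $L$ has an edge, $L\to H$, and $H\nto L+O$. Then there is a network $N\to H$ with the following property. If $K$ arises from a bridgeless graph by replacing each edge with either $N$ or a network that maps to $L$, then $K\to H$ and $N\nto K+L+O$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:core} to $H$ and $O$, obtaining $H'$. As $H'\nto L+O$, some block $N$ of $H'$ satisfies $N\nto L+O$. It is not a loop. Choose any two of its vertices as terminals.

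Each network in $K$ maps to $H$, and these mappings together give $K\to H$. Divide $K+L+O$ into \emph{parts}: the networks, and the graph $L+O$. Fix a mapping $h:K+L+O\to H'+O$ that is cc on each part and is the identity on each copy of $N$.

Suppose that $g:N\to K+L+O$ is cc. By rigidity, $hg$ is an automorphism of $N$. So $g$ is injective, and $h$ is injective on its image. Let $C$ be a cut of $N$ and let $Y$ be a part. Then $g(C)$ is a cut, so $g(C)\cap E(Y)$ is a cut of $Y$, and its image under $h$ is a cut of $N$. Applying $(hg)^{-1}$ shows that $C\cap g^{-1}(E(Y))$ is a cut of $N$.

Any two edges of a block lie in a common minimal nonempty cut. Hence the image of $g$ lies in a single part $Y$, and $N\to Y$. Since $N\nto L+O$, this part is a copy of $N$. Its terminals are equal or are joined by a path outside $Y$, because the underlying graph is bridgeless. Every cut of $K$ contained in $E(Y)$ is therefore a cut of $Y^\circ$. So $g$ maps the cuts of $N$ injectively to cuts of $N^\circ$. This is impossible, as $N^\circ$ is connected and has fewer vertices.
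\end{proof}

\section{The proof}

\subsection{A network that forces value zero}

The next lemma is the key to Theorem~\ref{t:int}. It uses the Petersen graph with an edge deleted, which is also the building block of the counterexamples in \cite{GJ,Putman}. Its last step extends the analysis of this block in \cite{GJ} from the target $\Pt$ to other targets.

\begin{lemma}\label{l:T}
Let $B$ be a rigid block of $U$ that is neither a loop nor a bridge. There is a network $T\to B$ such that $\Val_U(T)=\{0\}$ if $B\not\cong\Pt$, and $\Val_U(T)\subseteq\{0\}\cup E(B)$ if $B\cong\Pt$.
\end{lemma}

\begin{proof}
If $\{e,e'\}$ were a cut of $B$, then sending $e$ to $e'$ and fixing all other edges would contradict rigidity. So $B$ is $3$-edge-connected, and its edges are distinct nonzero elements of $W(U)$.

Draw $\Pt$ with outer circuit $x_0x_1x_2x_3x_4$, inner circuit $y_0y_2y_4y_1y_3$, and spokes $x_iy_i$. Let $F=\Pt-x_0y_0$, with terminals $x_0$ and $y_0$. Choose a vertex $w$ of $B$ and distinct edges $a,b\in\delta(w)$, and put $R=\delta(w)\setminus\{a,b\}$. Label the edges of each of the two circuits $a,b,a,b,a$, starting at the terminal. Replace each of the four spokes of $F$ by $|R|$ parallel edges, labeled by the elements of $R$.

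The edges at each nonterminal vertex $z$ are now labeled bijectively by $\delta(w)$. Replace $z$ by a copy of $B-w$, attaching the edge labeled $e$ to the end of $e$ in that copy. This defines a network $T=T(w,a,b)$. Each terminal meets two edges labeled $a$, so the labels and the identity on the copies give $T\to B$.

Let $f:T^\circ\to U$ be cc. On the edges meeting the copy that replaced $z$, the mapping $f$ is a cc mapping $B\to U$. It is therefore an automorphism $\alpha_z$ of $B$.

\medskip\noindent\emph{Case 1: we can choose $w,a,b$ so that every automorphism fixing $R$ pointwise preserves $\{a,b\}$.}

For $1\le i\le4$, the automorphisms $\alpha_{x_i}$ and $\alpha_{y_i}$ agree on $R$, so they give the same image to $\{a,b\}$. Contract all five spokes of $\Pt$. We obtain $K_5$ on vertices $0,\dots,4$, with its ten edges colored by $f$. At each vertex $i\neq0$, the two outer edges have different colors, and the two inner edges have the same two colors. Every color thus has even degree at four vertices, and hence also at vertex $0$.

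Suppose the value of $f$ is nonzero. Then the outer edges at $0$ have different colors, so by parity the inner edges at $0$ have those two colors as well. Each color class is now a disjoint union of circuits that alternate between inner and outer edges. In $K_5$ such circuits have length $4$. But $4$ does not divide $10$. (This is the familiar transition system of $K_5$ with no compatible circuit decomposition.) Hence $\Val_U(T)=\{0\}$.

\medskip\noindent\emph{Case 2: there is no such choice.}

For every $w$ and all distinct $a,b\in\delta(w)$, some automorphism fixes $R$ pointwise and sends $\{a,b\}$ to a different pair $\{a',b'\}$. Since $a+b=\sum_{e\in R}e=a'+b'$, the two pairs are disjoint and together form a cut. Also $a',b'\notin R$. Let $S_{ab}$ be the side of this cut that avoids $w$. It contains the other ends of $a$ and $b$ and of no edge of $R$, and exactly two edges leave it in $B-w$.

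\smallskip\noindent\emph{Step 1: $B$ is cubic and vertex-transitive.}
Suppose $w$ has degree at least $4$, and let $a,b,c\in\delta(w)$ be distinct. Put
\[
C_a=(S_{ab}\cap S_{ac})\setminus S_{bc},
\]
and define $C_b,C_c$ symmetrically. Let $C_0$ be the set of vertices of $B-w$ in none of $S_{ab},S_{ac},S_{bc}$. Counting the contribution of each edge gives
\[
\sum_{i\in\{a,b,c,0\}}|\delta_{B-w}(C_i)|
\le |\delta_{B-w}(S_{ab})|+|\delta_{B-w}(S_{ac})|+|\delta_{B-w}(S_{bc})|=6 .
\]
Each of $C_a,C_b,C_c$ receives exactly one edge from $w$. By $3$-edge-connectivity, each contributes at least $2$ to the left side. So $\delta_{B-w}(C_0)$ is empty. But $C_0$ contains the end of a fourth edge at $w$, and $B-w$ is connected, a contradiction.

Thus $B$ is cubic. It is not $K_2^3$, since $a',b'\notin\delta(w)$, so it is simple and $3$-connected. By Whitney's theorem \cite{Whitney}, its automorphisms are induced by graph automorphisms. For each edge $e=ww'$, take $R=\{e\}$. Some automorphism fixes $e$ but not $\delta(w)$, and so exchanges $w$ and $w'$. Hence $B$ is vertex-transitive.

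\smallskip\noindent\emph{Step 2: $B$ has girth at least $5$.}
The graph $B$ is not $3$-edge-colorable, since $B\to K_2^3\to B$ would contradict rigidity. It also contains no triangle and no $K_{2,3}$. Indeed, such a subgraph can be $3$-edge-colored together with the three edges leaving it, and these three get different colors. Sending each edge of the subgraph to the leaving edge of its color, and fixing all other edges, would contradict rigidity.

So two adjacent edges lie in at most one $4$-circuit, and every vertex lies in the same number $q\le3$ of $4$-circuits. If $q=1$, the $4$-circuits form a $2$-factor. If $q=2$, the edges lying in two $4$-circuits form a perfect matching along which every $4$-circuit alternates, so $B$ is a prism or a Möbius ladder. If $q=3$, then $B$ is the cube. In all three cases $B$ is $3$-edge-colorable. Hence $q=0$.

\smallskip\noindent\emph{Step 3: the value of $f$.}
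Take $T=T(w,a,b)$ for any $w,a,b$. Now $|R|=1$, so $f$ is defined on $E(F)$. It sends the star of each nonterminal vertex $z$ onto the star of $\psi(z)=\alpha_z(w)$.

The graph $F'=F-x_0-y_0$ is $K_4$ with the edges of one $4$-circuit subdivided once each. The triangles of this $K_4$ give four pentagons, which generate the fundamental group of $F'$. In a suitable cyclic order, consecutive pentagons share two adjacent edges.

Call an edge $zz'$ of $F'$ \emph{folded} if $\psi(z)=\psi(z')$. Otherwise $f(zz')$ is the edge $\psi(z)\psi(z')$. The unfolded edges of a pentagon map to a closed walk in $B$, and adjacent edges have different images. By Step 2, a pentagon with two adjacent unfolded edges has all five edges unfolded. Consequently, either no edge of $F'$ is folded, or every pentagon has at most two unfolded edges.

In the latter case each pentagon maps to a contractible walk. So $f$ lifts to a mapping from $E(F)$ to the edges of the infinite cubic tree covering $B$, and the lift sends the eight nonterminal stars onto stars. Any two distinct edges of this tree get different colors in some proper $3$-edge-coloring. If the two edges at $x_0$ had different lifts, pulling back such a coloring would give a nowhere-zero $\Z_2^2$-flow on $F^\circ$ with nonzero value. Placing this value on $x_0y_0$ would $3$-edge-color $\Pt$. So the lifts coincide, and the value of $f$ is $0$.

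In the former case $\psi$ embeds $F'$ in $B$, because $F'$ has diameter $3$ and $B$ has girth at least $5$. The image contains a circuit and has at most four edges leaving it. By Theorem~\ref{t:NeSk} and \eqref{e:forest}, at most two vertices lie outside it. Thus $B$ is a cubic graph of girth at least $5$ on at most ten vertices, so $B\cong\Pt$, and the image of $F'$ is an induced subgraph. The vertices $x_1,x_4$ are at distance $3$ in $F'$, so their images have a common neighbor outside the image of $F'$. Therefore $f(x_0x_1)$ and $f(x_0x_4)$ are two edges at this neighbor. Their sum, the value of $f$, is the third edge there.
\end{proof}

\subsection{Splitting an interval}

\begin{lemma}\label{l:dense}
If $G<H$ and $G$ has an edge, then $(G,H)$ is nonempty.
\end{lemma}

\begin{proof}
Suppose first that all degrees of $G$ are even. Then $H$ has an odd cut; let $\lambda$ be an odd number larger than its size. Lemma~\ref{l:flow} gives $G<K_2^\lambda<H$.

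Otherwise apply Lemma~\ref{l:core} to $G$ with $O$ edgeless, and call the resulting graph $U$. Let $B$ be a block of $U$. It is not a bridge, since $H\nto G$. It is not a loop, since a rigid loop would be the only edge of $U$. Take $T$ from Lemma~\ref{l:T}, and take $N$ from Lemma~\ref{l:N} with $L=G$ and $O$ edgeless. Put $K=J[N\cdot T]$, with $J$ from Theorem~\ref{t:J}.

By Lemma~\ref{l:N}, we have $G+K<H$ and $N\nto U$. A mapping $K\to U$ would give a flow on $J$ with values in $\Val_U(N)\cap\Val_U(T)$. This set is empty if $B\not\cong\Pt$. Otherwise it is contained in $E(B)$, and the flow would give $J\to\Pt$. So $K\nto G$, and $G<G+K<H$.
\end{proof}

To represent posets we must split an interval repeatedly, keeping each new piece independent of the others. In the next definition, $O$ collects the other pieces. A triple $(O,L,H)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $L\to H$, \ $L\nto O$, and $H\nto L+O$;
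\item[(ii)] $O$ has an edge, and either $\Pt\to O$ or $\Pt\nto H$.
\end{enumerate}

\begin{lemma}\label{l:split}
If $(O,L,H)$ is admissible, there are admissible triples $(O+H_1,L_0,H_0)$ and $(O+H_0,L_1,H_1)$ such that
\[
H_0+H_1\to H\qquad\text{and}\qquad H\nto O+H_0+H_1 .
\]
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{l:N} and put $\Theta=K_2^3[N]$. Apply Lemma~\ref{l:core} to $L+\Theta$ and $O$. Put $U=L'+O$ for the resulting graph $L'$, and let $B$ be a block of $L'$. The graphs $U$ and $L+\Theta+O$ map to each other, so
\[
N\nto U,\qquad N^\circ\to\Theta\to U,\qquad O\to U .
\]
In particular $B$ is not a bridge. As $B\to H$ and $B\nto O$, condition (ii) shows that $B$ is neither a loop nor $\Pt$. Lemma~\ref{l:T} gives a network $T\to B$ with $\Val_U(T)=\{0\}$.

For $p\ge1$, let $\Lambda_p=(N\cdot T^p)^\circ$; this is one copy of $N$ in parallel with $p$ copies of $T$. Let $\Theta_p=K_2^3[N\cdot T^p]$. Both graphs map to $H$. Sending two additional copies of $T$ onto one existing copy gives $\Lambda_{p+2}\to\Lambda_p$ and $\Theta_{p+2}\to\Theta_p$. We prove three claims.

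\smallskip\noindent(a) \emph{$\Lambda_p\nto U$.}

In such a mapping each copy of $T$ would have value $0$. Then so would $N$, contrary to $N\nto U$.

\smallskip\noindent(b) \emph{If $Y$ has fewer than $p$ edges, and $Y\to\Lambda_p+Z$ or $Y\to\Theta_p+Z$, then $Y\to U+Z$.}

In each copy of $T^p$, some copy of $T$ is missed by the image of $Y$. Contract these copies. Every block of what remains of $\Lambda_p$ or $\Theta_p$ is a block of $T^\circ$, $N^\circ$ or $\Theta$, and so maps to $U$.

\smallskip\noindent(c) \emph{If $n>3|E(N)|$ and $n>|E(T)|$, then $\Theta_p\nto\Lambda_n+U$ for every $p$.}

Fix cc mappings $N^\circ\to U$ and $T\to U$. The first has a value $y\neq0$. Let $T_1,\dots,T_n$ be the copies of $T$ in $\Lambda_n$. Define a $W(U)$-valued flow $\pi_j$ on $\Lambda_n+U$ as follows. Use the identity on $U$ and the fixed mappings on $N$ and on each $T_i$. Then add $y$ along a path in $T_j$ between its terminals. Outside $T_j$, the values of $\pi_j$ are edges of $U$. Moreover, $\pi_i+\pi_j$ takes only the values $0$ and $y$.

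Suppose $f:\Theta_p\to\Lambda_n+U$ is cc. Choose $j$ so that the images of the three copies of $N$ avoid $T_j$. On each of these copies, $\pi_j\circ f$ is a cc mapping $N^\circ\to U$, so its value is nonzero.

Next consider any copy of $T$ in $\Theta_p$, and choose $i$ so that its image avoids $T_i$. On this copy, $\pi_i\circ f$ is a cc mapping $T^\circ\to U$, so it has value $0$. Hence $\pi_j\circ f$ has value $0$ or $y$ there. The same then holds for each copy of $T^p$.

It follows that $\pi_j\circ f$ has value $y$ on all three copies of $N\cdot T^p$. These values must sum to zero, but their sum is $y$. This proves (c).

\smallskip
Choose an even $n$ as in (c), and then even numbers $n<n'<m<m'$ with
\[
n'>|E(\Lambda_n)|,\qquad m>|E(\Lambda_{n'})|,\qquad m'>|E(\Theta_m)| .
\]
Put $H_0=\Lambda_n$, $L_0=\Lambda_{n'}$, $H_1=\Theta_m$ and $L_1=\Theta_{m'}$. Then $L_i\to H_i\to H$, and condition (ii) is inherited.

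By (b) and (a), $L_0\nto O+H_1$ and $H_0\nto L_0+O+H_1$. By (c), $L_1\nto O+H_0$. By (b) and (c), $H_1\nto L_1+O+H_0$. So both triples are admissible. Finally, (b) gives $N\nto O+H_0+H_1$, and $N\to H$.
\end{proof}

\subsection{Representing posets in an interval}

For finite sets $\Sigma,\Sigma'$ of binary words, write $\Sigma\sqsubseteq\Sigma'$ if every word of $\Sigma$ has a prefix in $\Sigma'$. A word counts as its own prefix. The following lemma is due to Hubička and Nešetřil (see \cite{HN2}); we include a short proof.

\begin{lemma}\label{l:words}
Every countable poset embeds in $\sqsubseteq$, using nonempty sets of nonempty words.
\end{lemma}

\begin{proof}
Let the elements be $1,2,\dots$, ordered by $\preceq$. Let $I_j\subseteq\{0,1\}^j$ consist of the indicator words of those up-sets of $(\{1,\dots,j\},\preceq)$ that contain $j$. Let $\Sigma_n$ be the union of the sets $I_j$ with $j\le n$ and $j\preceq n$.

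Suppose $m\preceq n$, and let $\sigma\in I_j$ with $j\preceq m$. If $j\le n$, then $\sigma\in\Sigma_n$. If $j>n$, the prefix of $\sigma$ of length $n$ lies in $I_n$. So $\Sigma_m\sqsubseteq\Sigma_n$.

Conversely, suppose $\Sigma_m\sqsubseteq\Sigma_n$. The indicator word of $\{i\le m: m\preceq i\}$ has a prefix in some $I_j$ with $j\preceq n$. Hence $m\preceq j\preceq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:int}]
If $G$ has no edges, replace it by a single loop; by hypothesis we still have $G<H$. By Lemma~\ref{l:dense} there is $G'\in(G,H)$. If $\Pt\to G'$, replace $G$ by $G'$. Otherwise replace $H$ by $G'$. Applying Lemma~\ref{l:dense} again gives $L\in(G,H)$, and now $(G,L,H)$ is admissible.

Attach this triple to the empty word. By Lemma~\ref{l:split} we obtain recursively an admissible triple $(O_\sigma,L_\sigma,H_\sigma)$ for every binary word $\sigma$, with
\[
O_{\sigma0}=O_\sigma+H_{\sigma1},\qquad
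O_{\sigma1}=O_\sigma+H_{\sigma0},\qquad
H_{\sigma0}+H_{\sigma1}\to H_\sigma ,
\]
and
\begin{equation}\label{e:tree}
H_\sigma\nto O_\sigma+H_{\sigma0}+H_{\sigma1}.
\end{equation}
For a finite set $\Sigma$ of words, put $\Phi(\Sigma)=G+\sum_{\tau\in\Sigma}H_\tau$.

If $\Sigma$ contains a prefix of $\sigma$, then $H_\sigma\to\Phi(\Sigma)$. Suppose it does not. Each $\tau\in\Sigma$ then either properly extends $\sigma$, so that $H_\tau\to H_{\sigma0}+H_{\sigma1}$, or differs from $\sigma$ in some position, so that $H_\tau\to O_\sigma$. Also $G\to O_\sigma$. By \eqref{e:tree}, $H_\sigma\nto\Phi(\Sigma)$.

Thus $\Phi(\Sigma)\to\Phi(\Sigma')$ if and only if $\Sigma\sqsubseteq\Sigma'$. If $\Sigma$ is nonempty and avoids the empty word, the same criterion gives $G<\Phi(\Sigma)<H$. Lemma~\ref{l:words} completes the proof.
\end{proof}

\subsection{Representing posets by highly connected snarks}

Theorem~\ref{t:conn} follows from Theorem~\ref{t:res} and the case $k=6$ of the next result. As in \cite{Samal}, we encode oriented paths and use a critical uncolorable graph to control all mappings. Here the copies of the critical graph are held together by a graph of large girth, so no small cuts arise.

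\begin{theorem}\label{t:k}
Let $k\ge4$. Suppose that some cyclically $k$-edge-connected cubic graph $S$ is not $3$-edge-colorable even after some $k-2$ of its vertices are deleted. Then every countable poset can be represented by cyclically $k$-edge-connected cubic graphs.
\end{theorem}

\begin{proof}
Hubička and Nešetřil \cite{HN} proved that every countable poset embeds in the homomorphism order of finite oriented paths. By first adding a least element to the poset, we may assume that each path has an arc. Take two copies of such a path and identify corresponding ends. The result is an oriented circuit that is homomorphically equivalent to the path.

It therefore suffices to construct, for each oriented circuit $D$ with at least two arcs, a cyclically $k$-edge-connected cubic graph $K(D)$ such that $K(D)\to K(D')$ if and only if there is a homomorphism from $D$ to $D'$.

\medskip\noindent\emph{The construction.}
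Let $M$ be a minimal induced subgraph of $S$ that avoids the $k-2$ given vertices and is not $3$-edge-colorable. A graph of maximum degree at most $3$ is $3$-edge-colorable if all its blocks are, so $M$ is $2$-connected. Give each vertex of degree $2$ a dangling edge. Then:
\begin{itemize}
\item[$(*)$] If $X\subseteq V(M)$ contains a circuit, at least $k$ edges leave $X$, counting dangling edges.
\end{itemize}
Indeed, if $S-X$ contains a circuit this follows from the connectivity of $S$, and otherwise it follows from \eqref{e:forest}. In particular $M$ has at least $k$ dangling edges and at least $k$ vertices.

Put $r=|V(M)|+2$. A \emph{chain} consists of copies $M_1,\dots,M_r$ of $M$ and $r-1$ new vertices called \emph{junctions}. The $i$th junction takes one dangling edge from $M_i$ and one from $M_{i+1}$, and has a third, dangling, edge. Designate a further dangling edge of $M_1$ as the \emph{head port}, and one of $M_{r-1}$ as the \emph{tail port}. As $k\ge4$, every $M_i$ has a dangling edge still unused.

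Let $Q$ be a connected vertex-transitive cubic graph of sufficiently large girth, in particular larger than $2r$. Cayley graphs provide such examples. By Theorem~\ref{t:NeSk}, $Q$ is cyclically $k$-edge-connected. Subdivide edges of $Q$ at pairwise distance more than $2r$, and call the new vertices \emph{sockets}. Attach every dangling edge of the chain, except the two ports, to its own socket. Give dangling edges to $2k$ further sockets. The \emph{head list} consists of the head port followed by $k$ of these edges, and the \emph{tail list} of the tail port followed by the other $k$. Call the resulting object a \emph{cluster}.

To form $K(D)$, take one cluster for each arc of $D$. At each vertex $x$ of $D$, the two incident arcs each supply a list: the head list if $x$ is the head of the arc, and the tail list otherwise. Join the two lists term by term. The edge formed by the two ports is the \emph{port edge} at $x$.

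Let $C$ be a circuit of $K(D)$ not contained in a copy of $M$. We claim:
\begin{itemize}
\item[$(**)$] $C$ contains more than $r$ original vertices of some copy of $Q$, or it visits at least $r-1$ copies of $M$.
\end{itemize}
If $C$ meets a subdivided copy of $Q$, it lies in that copy or crosses it between two sockets, which gives the first alternative. Otherwise $C$ lies in the union of the chains and port edges. With the copies of $M$ contracted, this union has just one circuit, which visits $M_1,\dots,M_{r-1}$ in every chain. This proves $(**)$.

\medskip\noindent\emph{Connectivity.}
For each socket choose a \emph{lead}: a path in its copy of $Q$ that starts at the socket and continues through $k$ original vertices. The leads are pairwise disjoint.

Suppose $|\delta(X)|<k$ in $K(D)$. In each copy of $Q$, the set $X$ divides the original vertices into two sides. One side induces a forest in $Q$, so by \eqref{e:forest} it has fewer than $k$ vertices. Call the other side \emph{major}. Every lead contains a major vertex.

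The major sides of consecutive clusters are joined by $k$ disjoint paths, formed by the list edges and their leads. So all major sides lie on the same side of the cut, say outside $X$. Thus every lead has a vertex outside $X$. Suppose that $X$ contains a circuit $C$.

If $C$ lies in a copy $M'$ of $M$, then by $(*)$ at least $k$ edges leave $X\cap V(M')$. Those inside $M'$ belong to $\delta(X)$. Each of the others extends to a path ending in a lead. The path goes directly to a socket, or through a junction, or, for a port edge, through the neighboring copy of $M$. These paths are edge-disjoint, and each contains an edge of $\delta(X)$. So $|\delta(X)|\ge k$, a contradiction.

Otherwise $(**)$ applies. Its first alternative is impossible, since $X$ has fewer than $k$ original vertices in each copy of $Q$. So $C$ visits at least $r-1\ge k$ copies of $M$. From each of them take a path from $C$ through that copy to one of its sockets and along the lead. These paths are disjoint, so again $|\delta(X)|\ge k$.

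Hence $X$ induces a forest, and $K(D)$ is cyclically $k$-edge-connected.

\medskip\noindent\emph{The mappings.}
Given a homomorphism $h$ from $D$ to $D'$, map the cluster of each arc $e$ identically onto the cluster of $h(e)$. The $i$th joining edge at $x$ is sent, from both sides, to the $i$th joining edge at $h(x)$. So the mapping is well defined. It sends stars onto stars, and is therefore cc.

Conversely, let $f:K(D)\to K(D')$ be cc. It sends the star of each vertex $v$ onto the star of a vertex $\psi(v)$. Let $X$ be the image under $\psi$ of a copy of $M$. The subgraph induced by $X$ is not $3$-edge-colorable, since a coloring would extend to the edges leaving $X$ and pull back to $M$. So one of its blocks is not $3$-edge-colorable.

All circuits of this block have length at most $|V(M)|=r-2$. By $(**)$, the block lies in a single copy of $M$. By the minimality of $M$, the set $X$ is the whole vertex set of that copy. Thus $\psi$ maps each copy of $M$ isomorphically onto a copy of $M$, and $f$ maps the edges leaving the first bijectively to the edges leaving the second.

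Junctions are the only vertices incident with two edges that leave copies of $M$. So junctions map to junctions, and the two copies next to a junction map to the two copies next to its image. The two junctions next to one copy have different images. Hence the chain of each arc $e$ maps onto the chain of some arc $h(e)$, possibly in reverse order. In either order, the two end copies map to the end copies.

Let $x$ be a vertex of $D$ with incident arcs $e$ and $e'$. The port edge at $x$ joins two copies of $M$. The copy in the chain of $e$ is an end copy if and only if $x$ is the head of $e$, and likewise for $e'$. There are two possibilities.
\begin{itemize}
\item The two copies have the same image. Then $h(e)=h(e')$, and $x$ is the head of both arcs or the tail of both. Let $h(x)$ be the corresponding end of $h(e)$.
\item The images are different. They are joined by the image of the port edge, which must be the port edge at some vertex $x'$ of $D'$. Then $x'$ is the head of $h(e)$ if and only if $x$ is the head of $e$, and likewise for $e'$. Put $h(x)=x'$.
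\end{itemize}
This defines a homomorphism from $D$ to $D'$.
\end{proof}

\section{Concluding remarks}

The cc order is itself countable, and a graph $G$ satisfies $G<K_2$ exactly when it is bridgeless. So Theorem~\ref{t:int} has the following consequence.

\begin{corollary}
Every nonempty interval of the cc order contains a copy of the whole order. No bridgeless graph is maximal among bridgeless graphs.
\end{corollary}

In particular, Jaeger's conjecture cannot be repaired by replacing $\Pt$ with another bridgeless graph. The counterexample $J$ is needed only in Lemma~\ref{l:dense}, and only when the chosen block is $\Pt$. It cannot be avoided there, since the conjecture would make $(\Pt,K_2)$ empty.

The graphs that we construct for Theorem~\ref{t:int} are not cubic and have small vertex cuts. We do not know whether the two main theorems can be combined.

\begin{question}
Let $G<H$ be cyclically $4$-edge-connected cubic graphs. Is every countable poset represented by cyclically $4$-edge-connected cubic graphs in $(G,H)$?
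\end{question}

For $k\ge7$, Theorem~\ref{t:k} needs a snark that stays uncolorable after $k-2$ vertices are deleted. Should the Jaeger--Swart conjecture fail, one may ask whether less is enough.

\begin{question}
If a cyclically $k$-edge-connected snark exists, do the cyclically $k$-edge-connected cubic graphs represent every countable poset?
\end{question}

\end{document}
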